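\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[pdfencoding=auto]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\MHH}{{\sf MHH}}
\newcommand{\THH}{{\sf THH}}
\newcommand{\Tor}{{\sf Tor}}
\newcommand{\Hom}{{\sf Hom}}
\newcommand{\Sym}{{\sf Sym}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\ds}{\mathrm{ds}}
\newcommand{\ra}{\rightarrow}
\renewcommand{\geq}{\geqslant}
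\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{thm}

\begin{document}
\title{Motivic Hochschild homology over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the motivic Hochschild homology of mod-$p$ motivic cohomology,
for every prime and over every base scheme, as an explicit sum of finite Tate
motives. We use this to calculate its homotopy groups over all fields and, for
$p=2$, its homotopy ring over the real numbers. We also determine the motivic
Hochschild homology of integral motivic cohomology, modulo $p$ over every base
and integrally over the complex numbers.
\end{abstract}
\maketitle

\section{Introduction}
B\"okstedt's calculations of $\THH(\F_p)$ and $\THH(\Z)$ \cite{B} underlie most
of what is known about topological Hochschild homology, and it is natural to
ask for their motivic analogues. The motivic Hochschild homology of a
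commutative motivic ring spectrum $A$ over a scheme $S$ is its tensor with the
simplicial circle,
$$ \MHH(A) = A \wedge_{A \wedge A} A. $$
The basic cases are the motivic cohomology spectra $H = M\F_p$ and $M\Z$. For
these we write $\MHH(\F_p)$ and $\MHH(\Z)$.

Dundas, Hill, Ormsby and {\O}stv{\ae}r \cite{DHOO} calculated the homotopy ring
of $\MHH(\F_p)$ over algebraically closed fields of characteristic different
from $p$. There the coefficient ring of $H$ is $\F_p[\tau]$, and they find a
large amount of $\tau$-torsion. Mocchetti \cite{Mo1,Mo2} treats the
$\tau$-inverted theory and the reduction modulo $\tau^{p-1}$ over the same
fields by a different spectral sequence. The recent papers \cite{BBDO,C}, which
also work over algebraically closed fields, concern another invariant, the
tensor with $\mathbb{G}_m$ in normed spectra. To our knowledge $\MHH(\F_p)$ has
not been calculated over $\R$, over $\Q$ or over a finite field, and $\MHH(\Z)$
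has not been calculated over any field.

The aim of this paper is to remove the restriction on the base. We do this by
identifying the $H$-module $\MHH(\F_p)$ before passing to homotopy groups. The
answer involves only two classes in the motivic cohomology of $\Z$: the
generator $v$ of $H^{0,p-1}$, which is $\tau^{p-1}$ over $\CC$, and its
Bockstein $\alpha \in H^{1,p-1}$. For $p=2$ these are $\tau$ and $\rho$. From
them we build a motive $L$ with three cells and a motive $Q$ with $2p$ cells,
and we prove that
$$ \MHH(\F_p) \simeq \Bigl(\bigoplus_{a=0}^{p-1} \Sigma^{2a,0}H\Bigr) \otimes
\bigotimes_{i \geq 1} \Bigl( \bigoplus_{n=0}^{p-1}
\Sigma^{2np^i,\,n(p^i-p)} \Sym^n L \; \oplus \; \bigoplus_{n \geq p}
\Sigma^{2np^i,\,n(p^i-p)} Q \Bigr) $$
over every scheme. There is a similar formula for $\MHH(\Z)/p$.

In Section \ref{sec:cells} we attach to a Tate motive over $\Z[1/p]$ a vector
space of cells, with operators that record the attaching maps of lowest weight.
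We show that free summands for these operators can be realized by copies of
$Q$. This is modelled on Margolis' splitting of Eilenberg--Mac\,Lane summands
\cite{Ma} and on the work of Adams and Mahowald on cooperations in connective
K-theory \cite{A,Mah}; Morris, Petersen and Tatum \cite{MPT} use such methods
for motivic cooperations. Section \ref{sec:split} contains the proof of the
splitting (Theorems \ref{thm:main} and \ref{thm:overZ}). In Section
\ref{sec:appl} we simplify the formula at the prime $2$, and we calculate the
homotopy groups over all fields and the ring $\pi_{*,*}\MHH(\F_2)$ over $\R$.
We also determine $\MHH(\Z)$ itself over algebraically closed fields, away from
the characteristic. We do not determine $\MHH(\Z)$ integrally over general
fields.

Throughout, $M\Z$ is the pullback to $S$ of Spitzweck's $E_\infty$-ring spectrum
over $\Z$ \cite{Sp} and $H = M\Z \wedge_{H\Z} H\F_p$. We write $\wedge$ for the
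smash product over the sphere spectrum $\Sph$ and $\otimes$ for the smash
product of $H$-modules. If $V$ is a bigraded $\F_p$-vector space, then
$V \otimes X$ is the corresponding sum of suspensions of $X$. An element of
bidegree $(t,w)$ has \emph{degree} $t$, \emph{weight} $w$ and \emph{Chow degree}
$t-2w$. The sum of the $p$-adic digits of $n$ is $\ds(n)$. When $p$ is not
invertible on $S$ we need the recent calculation of $H \wedge H$ by Bachmann and
Hopkins \cite{BH}. None of the other results depends on it.

\section{Cells of Tate motives} \label{sec:cells}
Unless we say otherwise the base is $\Z[1/p]$. We write $\pi_\star X$ for the
sum of the groups $\pi_{t,w}X$ with $w$ divisible by $p-1$. We set
$\M = \pi_\star H$ and let $\M_s$ be its part of weight $-s(p-1)$. The Bockstein
is denoted by $\beta$.

\begin{lem} \label{lem:coeff}
Let $v$ be a generator of $\pi_{0,1-p}H$ and let $\alpha = \beta v$. Then
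$$ \M = \F_p[v] \otimes \Lambda(\alpha) \ \text{ for odd } p, \qquad
\M = \F_2[v,\alpha,\varepsilon]/(\alpha\varepsilon, \varepsilon^2) \
\text{ for } p=2. $$
In the second case $v=\tau$, $\alpha = \rho$, and $\varepsilon \in \pi_{-1,-1}H$
is the class of the unit $2$.
\end{lem}
\begin{proof}
The Beilinson--Lichtenbaum theorem \cite{V2,G} identifies
$H^{a,b} = \pi_{-a,-b}H$ with the \'etale cohomology group
$H^a(\Z[1/p], \mu_p^{\otimes b})$ for $a \leq b$. By the localization sequence
the only other group that can be nonzero is $H^{b+1,b}$. It is the cokernel of
the tame symbol
$K^M_b(\Q)/p \ra \bigoplus_{\ell \neq p} K^M_{b-1}(\F_\ell)/p$, and this map is
onto.

If $p-1$ divides $b$, then $\mu_p^{\otimes b} = \F_p$. For odd $p$ the group
$H^1(\Z[1/p], \F_p)$ has dimension one by the Kronecker--Weber theorem. The
cohomological dimension is two and $H^2$ vanishes by Tate's Euler characteristic
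formula. The class $v$ does not lift to $\mu_{p^2}^{\otimes (p-1)}$, so
$\alpha \neq 0$. For $p=2$ the \'etale cohomology ring is that of
$\R P^\infty \vee S^1$, generated by the classes of $-1$ and $2$ \cite{DF}.
\end{proof}

The Chow degree of $v$ is $2p-2$, and that of $\alpha$ and $\varepsilon$ is
$2p-3$. For odd $p$ we put $\varepsilon = 0$.

We use the weight filtration of Tate motives (compare \cite{L}). Let
$H\langle j \rangle = \Sigma^{0,j(p-1)}H$ and let $\cT$ be the localizing
subcategory of $H$-modules generated by all $H\langle j \rangle$. Let
$f_jX \ra X$ be the colocalization onto the localizing subcategory generated by
the $H\langle i \rangle$ with $i \geq j$, and put $s_jX = f_jX/f_{j+1}X$. These
functors preserve colimits because the generators are compact. The spectrum of
maps $H\langle i \rangle \ra H\langle j \rangle$ is zero for $i>j$ and is
$H\F_p$ for $i=j$. Hence $s_jX$ is a sum of shifts of $H\langle j \rangle$.

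\begin{defn}
The \emph{space of cells} of $X \in \cT$ is the bigraded vector space $\omega X$
with
$$ \omega_{t,j(p-1)}X = \pi_{t,j(p-1)}s_jX, \quad \text{so that} \quad
\bigoplus_j s_jX \simeq \omega X \otimes H. $$
We call $X$ \emph{bounded below} if for some $c$ it can be built by colimits and
extensions from objects $\Sigma^{t,w}H \in \cT$ with $t-2w \geq c$.
\end{defn}

\begin{lem} \label{lem:ss}
\begin{enumerate}
\item[]
\item
The functor $\omega$ is homological, preserves sums and is symmetric monoidal.
\item
If $X$ is bounded below, then there is a natural spectral sequence of
$\M$-modules
$$ E_1^s(X) = \M_s \otimes \omega X \Rightarrow \pi_\star X, \qquad
d_r \colon E_r^s \ra E_r^{s+r}. $$
It is compatible with tensor products and the filtration is finite in each
bidegree. In particular, a map of bounded below objects is an equivalence if it
induces an isomorphism on $\omega$.
\end{enumerate}
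\end{lem}
\begin{proof}
The maps $f_iX \otimes f_jY \ra X \otimes Y$ factor uniquely through
$f_{i+j}(X \otimes Y)$, so we get a pairing of towers. The induced map
$\omega X \otimes \omega Y \ra \omega(X \otimes Y)$ is an isomorphism on
generators and hence in general.

The spectral sequence is that of the tower $(f_jX)_j$. We have
$\pi_{t,w}f_jX = \pi_{t,w}X$ for $j(p-1) \leq w$. Moreover
$\pi_{t,w}f_jX = 0$ for $t < c+w+j(p-1)$. For $X = \Sigma^{t',w'}H$ with
$t'-2w' \geq c$ this holds because $H^{a,b}=0$ for $a>b$, and the property is
preserved by colimits and extensions. Thus the tower is finite in each bidegree.
\end{proof}

The definition and the lemma apply without change over $\Z$ and over any field.
The functors $f_j$ and $\omega$ commute with base change, as one sees on
generators.

\begin{defn}
We define natural operators $\partial$, $N$ and $N'$ on $\omega X$ by
$$ d_1(x) = v \otimes \partial x + \alpha \otimes Nx + \varepsilon \otimes N'x,$$
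with $N'=0$ for odd $p$. We call $X$ \emph{admissible} if it is bounded below
and both $N'$ and $N^p$ vanish on $\omega X$.
\end{defn}

The operator $\partial$ has bidegree $(-1,p-1)$, and $N$ and $N'$ have bidegree
$(0,p-1)$. They act on $\omega X \otimes \omega Y$ by the Leibniz rule. From
$d_1^2=0$ we get $\partial^2=0$ and $\partial N = N\partial$. So tensor products
of admissible objects are admissible, and their cells are modules over the
primitively generated Hopf algebra
$$ U = \Lambda(\partial) \otimes \F_p[N]/N^p. $$

For $n<p$ we let $\Sym^nX$ be the summand of $X^{\otimes n}$ that is split off
by the symmetrizing idempotent. Its space of cells is the graded symmetric power
of $\omega X$.

\begin{ex} \label{ex:LQ}
Consider the admissible objects
\begin{gather*}
J_v = \fib(v \colon H \ra \Sigma^{0,p-1}H), \qquad
J_\alpha = \fib(\alpha \colon H \ra \Sigma^{1,p-1}H), \\
L = \fib\bigl((v,\alpha) \colon H \ra \Sigma^{0,p-1}H \oplus
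\Sigma^{1,p-1}H\bigr), \qquad Q = J_v \otimes \Sym^{p-1}J_\alpha.
\end{gather*}
The space $\omega L$ has a basis $\phi$, $\partial\phi$, $N\phi$ with
$|\phi|=(0,0)$. The $U$-module $\omega Q$ is free on a class $q$ of bidegree
$(0,0)$. We set
$$ L^{(n)} = \Sym^nL \ \text{ for } 0 \leq n<p, \qquad
L^{(n)} = Q \ \text{ for } n \geq p. $$
\end{ex}

\begin{prop} \label{prop:lift}
If $X$ is admissible and $x \in \omega_{t,w}X$, then there is a map
$\Sigma^{t,w}Q \ra X$ that sends $q$ to $x$.
\end{prop}
\begin{proof}
Let $Z = Q^\vee \otimes X$, where $Q^\vee$ is the dual of $Q$. Then $Z$ is
admissible, and $\omega Z = U^* \otimes \omega X$ is a free $U$-module because
$U$ is a finite-dimensional connected Hopf algebra. Hence $E_1(Z)$ is a sum of
shifts of the complex $\M \otimes U$ with differential $v\partial + \alpha N$.
As $v$ is not a zero divisor, this complex has the same homology as
$\M/v \otimes \F_p[N]/N^p$ with differential $\alpha N$.

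This homology is concentrated in filtrations $s \leq 1$. For odd $p$ the reason
is that $\M/v = \Lambda(\alpha)$. For $p=2$ the kernel of $\alpha$ on $\M/v$ is
spanned by $\varepsilon$, and the cokernel by $1$ and $\varepsilon$. So $d_r=0$
for $r \geq 2$, and $\pi_\star Z$ maps onto
$E_2^0(Z) = \Hom_U(\omega Q, \omega X) \cong \omega X$.
\end{proof}

\section{Splittings of motivic Hochschild homology} \label{sec:split}
We treat the two commutative $H$-algebras
$$ \cH_0 = \MHH(\F_p) \quad \text{and} \quad \cH_1 = H \wedge_{M\Z} \MHH(\Z) $$
at the same time. With $A_0 = H \wedge H$ and $A_1 = H \wedge M\Z$ we have
$\cH_m \simeq H \wedge_{A_m} H$. The pinch map of the circle gives a coproduct
$\psi \colon \cH_m \ra \cH_m \otimes \cH_m$. There is a suspension homomorphism
$\sigma \colon \pi_{t,w}A_m \ra \pi_{t+1,w}\cH_m$, and its image consists of
primitive elements.

We recall the structure of the dual Steenrod algebra from \cite{V1} and
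\cite[Theorem 10.26]{Sp}; see also \cite[\S 2]{GR}. The $H$-module $A_0$ is free
on the monomials in classes $\tau_i$ ($i \geq 0$) and $\xi_i$ ($i \geq 1$) that
are square-free in the $\tau_i$. Here $|\tau_i| = (2p^i-1,p^i-1)$ and
$|\xi_i| = (2p^i-2,p^i-1)$. The square of $\tau_i$ lies in the ideal
$(v,\alpha)$, and the coproduct and the conjugation are given by Milnor's
formulae. In terms of the conjugate generators we therefore have
$\omega A_0 = \Lambda(\bar\tau_0, \bar\tau_1, \ldots) \otimes
\F_p[\bar\xi_1, \bar\xi_2, \ldots]$. The Bockstein of the left factor sends
$\bar\tau_i$ to $\pm\bar\xi_i$. The Bockstein of the right factor sends
$\bar\tau_0$ to $\pm 1$ and kills the other generators. The module $A_1$ is a
retract of $A_0$, and its homotopy is the kernel of the right Bockstein. Thus
$$ \omega A_m = \Lambda(\bar\tau_i \mid i \geq m) \otimes
\F_p[\bar\xi_i \mid i \geq 1]. $$
Both $A_m$ and its bar construction $\cH_m$ are bounded below objects of $\cT$.

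The algebra $\cH_1$ is a reduction modulo $p$, so it has a Bockstein. The same
is true for $\cH_0$. To see this we work relative to the ground ring $\Sph[z]$,
as in \cite[\S 11]{BMS} and \cite{KN}.

\begin{lem} \label{lem:bockstein}
The map $\cH_1 \ra \cH_0$ is obtained by applying $H \wedge_{M\Z} (-)$ to a map
of commutative $M\Z$-algebras. Hence $\beta$ extends from $\M$ to compatible
derivations of $\pi_\star\cH_1$ and $\pi_\star\cH_0$ with $\beta^2=0$.
\end{lem}
\begin{proof}
Let $\Sph[z] = \Sigma^\infty_+\mathbb{N}$ map to $H\Z$, and so to $M\Z$, by
$z \mapsto p$. Let it map to $\Sph$ by $z \mapsto 0$. Then
$H \simeq \Sph \wedge_{\Sph[z]} M\Z$. The formula for a change of ground ring
\cite[\S 3]{HHLRZ}, which is an interchange of colimits and is valid for motivic
spectra as well, describes the relative Hochschild homology of $M\Z$ as
$$ \MHH^{\Sph[z]}(M\Z) \simeq \Sph[z] \wedge_{\MHH(\Sph[z])} \MHH(\Z). $$
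If we apply $H \wedge_{M\Z} (-) \simeq \Sph \wedge_{\Sph[z]} (-)$, we get
$\MHH(\Sph) \wedge_{\MHH(\Sph[z])} \MHH(\Z)$. This is $\MHH(H)$, because $\MHH$
preserves pushouts.
\end{proof}

\begin{notation}
We set $\mu_i = \sigma\bar\tau_i$ for $i \geq m$ and $\lambda_i = \beta\mu_i$
for $i \geq 1$. For $m=1$ the suspension is defined over $M\Z$, so
$\lambda_i = \pm\sigma\bar\xi_i$. Both classes have weight $p^i-1$. The Chow
degree of $\mu_i$ is $2$ and that of $\lambda_i$ is $1$. We use the same names
for their images in $\Omega_m := \omega\cH_m$.
\end{notation}

Over algebraically closed fields the algebra structure in the next result is
contained in \cite[Theorem 3.6]{DHOO}. We need the coproduct too.

\begin{prop} \label{prop:hopf}
There is an isomorphism of Hopf algebras
$$ \Omega_m \cong \Gamma(\mu_i \mid i \geq m) \otimes
\Lambda(\lambda_i \mid i \geq 1). $$
Its dual is $W = \F_p[e_i \mid i \geq m] \otimes \Lambda(l_i \mid i \geq 1)$,
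with primitive generators $e_i$ and $l_i$ dual to $\mu_i$ and $\lambda_i$.
\end{prop}
\begin{proof}
As $\omega$ satisfies the K\"unneth formula, the bar construction gives a
spectral sequence of Hopf algebras, as in \cite[\S 4]{AR},
$$ \Tor^{\omega A_m}(\F_p,\F_p) = \Gamma(\mu_i \mid i \geq m) \otimes
\Lambda(\lambda_i \mid i \geq 1) \Rightarrow \Omega_m. $$
A shortest nonzero differential of lowest degree would go from some
$\gamma_{p^k}(\mu_i)$ with $k \geq 1$ to a primitive element. The source has
Chow degree at least $4$ and the target has Chow degree at most $2$, whereas
differentials lower the Chow degree by one. So the spectral sequence collapses.

The dual $W$ of $\Omega_m$ is therefore a filtered Hopf algebra whose associated
graded is $\F_p[e_i] \otimes \Lambda(l_i)$, with generators in filtration one.
The weight $p^a+p^b-2$ of $\lambda_a\lambda_b$ is never of the form $p^i-1$. So
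there are no decomposables in the bidegrees of $\mu_i$ and $\lambda_i$, and
$e_i$ and $l_i$ are primitive in $W$. Their graded commutators and the squares
$l_i^2$ are then primitive, of Chow degree at most $4$ and of filtration at least
$3$. In the associated graded, the primitives of filtration at least $3$ are
spanned by the $e_i^{p^k}$ with $p^k \geq 3$, and these have Chow degree at least
$6$. Hence the commutators and squares vanish.
\end{proof}

Dundas, Hill, Ormsby and {\O}stv{\ae}r \cite[\S 2]{DHOO} give the following
relation in $\pi_\star\cH_0$ over fields for $p=2$, and over algebraically
closed fields, where $\alpha=0$, for odd $p$. We follow their idea of applying
the Bockstein to a $p$th power.

\begin{prop} \label{prop:relation}
For $i>m$ we have $v\lambda_i + \alpha\mu_i = 0$ in $\pi_\star\cH_m$. The complex
Betti realization of every $\mu_i$ is nonzero.
\end{prop}
\begin{proof}
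The class $\mu_{i-1}^p$ has weight $p^i-p$ and Chow degree $2p$, and it maps to
zero in $\Omega_m$. In Chow degrees less than $2p$ the algebra $\Omega_m$ is
spanned by monomials in the $\mu_j$ and $\lambda_j$, and these lift to homotopy.
By Lemma \ref{lem:ss} we can write $\mu_{i-1}^p$ as a sum of terms $uy$. Here
$u \in \M_s$ with $s \geq 1$, and $y$ is such a monomial, of weight
$p^i-p+s(p-1) > 0$.

Let $s=1$, so that $y$ has weight $p^i-1$. If $u$ is a multiple of $v$, then $y$
has Chow degree $2$ and so $y = \mu_i$. Otherwise $u$ is a combination of
$\alpha$ and $\varepsilon$, and $y$ has Chow degree $3$. Then $y$ is
$\mu_0\lambda_i$ or a product of three of the $\lambda_j$.

Let $s \geq 2$. Then $s(2p-3) \leq 2p-1$, so $p=2$ and $s \leq 3$. For $s=2$ the
weight of $y$ is even and positive, so the term is
$\alpha^2\lambda_a\lambda_b$. For $s=3$ it is $\alpha^3\lambda_a$. Altogether
\begin{equation} \label{eq:power}
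\mu_{i-1}^p = c_i v\mu_i + r_i, \qquad c_i \in \F_p,
\end{equation}
where $r_i$ is a polynomial in $\alpha$, $\varepsilon$, $\mu_0$ and the
$\lambda_j$, each of whose terms contains $\alpha$ or $\varepsilon$.

Pull back to $\CC$ and apply Betti realization. This kills $r_i$ and sends $v$
to a unit. It sends $\cH_0$ to $\THH(\F_p)$, whose homotopy ring is polynomial
on the image of $\mu_0$ \cite{B}. By induction on $i$ we find that $c_i \neq 0$
and that $\mu_i$ has nonzero realization. For $m=1$ the same follows by mapping
to $\cH_0$.

By Lemma \ref{lem:ss} the group $\pi_{1,0}\cH_0$ is zero, so $\beta\mu_0=0$. The
classes $\alpha$, $\varepsilon$ and $\lambda_j$ are killed by $\beta$ as well.
Applying $\beta$ to \eqref{eq:power} gives $0 = c_i(\alpha\mu_i + v\lambda_i)$.
\end{proof}

For $i>m$ put $L_i = \Sigma^{2p^i,p^i-p}L$. Let $D_i$ be the derivation of
$\Omega_m$ that is dual to multiplication by $e_{i-1}^p$. It sends
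$\gamma_n(\mu_{i-1})$ to $\gamma_{n-p}(\mu_{i-1})$ and kills the other tensor
factors.

\begin{prop} \label{prop:operators}
\begin{enumerate}
\item[]
\item
The object $\cH_m$ is admissible, and there are $a_i, b_i \in \F_p^\times$ with
$$ \partial = \sum_{i>m} a_i\lambda_iD_i, \qquad N = \sum_{i>m} b_i\mu_iD_i. $$
\item
For $i>m$ there is a map $L_i \ra \cH_m$ that sends $\omega L_i$ isomorphically
onto the span of $\gamma_p(\mu_{i-1})$, $\lambda_i$ and $\mu_i$.
\end{enumerate}
\end{prop}
\begin{proof}
By naturality $\partial$, $N$ and $N'$ are derivations and coderivations of
$\Omega_m$. Their transposes are derivations of $W$ that preserve primitive
elements. The primitives are spanned by the $l_j$, of Chow degree $1$, and the
$e_j^{p^k}$, of Chow degree $2p^k$. The transposes lower the weight by $p-1$.
That of $\partial$ raises the Chow degree by $2p-1$, and those of $N$ and $N'$
raise it by $2p-2$. So the transpose of $\partial$ kills $e_i$ and sends $l_i$
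to a multiple of $e_{i-1}^p$. The other two kill $l_i$ and send $e_i$ to a
multiple of $e_{i-1}^p$. For $i=m$ all these values are zero. This gives the
formulae in (1), and $N' = \sum b_i'\mu_iD_i$, with coefficients in $\F_p$.

By Proposition \ref{prop:relation} the map given by $\lambda_i$ and $\mu_i$
extends over the top cell of $L_i$. The image $y$ of $\phi$ satisfies
$\partial y = \pm\lambda_i$, $Ny = \pm\mu_i$ and $N'y=0$. For degree reasons $y$
is the sum of a multiple of $\gamma_p(\mu_{i-1})$ and a polynomial in the
$\mu_j$ and $\lambda_j$. The polynomial lifts to homotopy, so we can remove it
by changing the extension. It follows that the multiple is nonzero, that $a_i$
and $b_i$ are units, and that $b_i'=0$. Finally $N^p=0$, because the operators
$\mu_iD_i$ commute and $\mu_i^p=0$ in $\Omega_m$.
\end{proof}

Let $B_0 = \F_p[\mu_0]/\mu_0^p$ and
$B_1 = \Lambda(\lambda_1) \otimes \F_p[\mu_1]/\mu_1^p$. The infinite tensor
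product below is the colimit of the finite ones along the inclusions of the
summands $L^{(0)} = H$.

\begin{thm} \label{thm:main}
Over every $\Z[1/p]$-scheme and for $m=0,1$ there is an equivalence of
$H$-modules
\begin{equation} \label{eq:main}
\cH_m \simeq B_m \otimes \bigotimes_{i>m} \, \bigoplus_{n \geq 0}
\Sigma^{2np^i,\,n(p^i-p)}L^{(n)}.
\end{equation}
\end{thm}
\begin{proof}
Both sides commute with base change, so we work over $\Z[1/p]$. For $i>m$ let
$C_i(n) \subset \Omega_m$ be spanned by the elements
$$ \lambda_i^e\mu_i^a\gamma_{pb}(\mu_{i-1}) \quad \text{with} \quad e \leq 1,\
a<p,\ e+a+b=n. $$
By Proposition \ref{prop:operators} this is a $U$-submodule, and multiplication
is an isomorphism of $U$-modules
$$ B_m \otimes \bigotimes_{i>m} \, \bigoplus_{n \geq 0} C_i(n) \cong \Omega_m.$$

For $n<p$ the map $\Sym^nL_i \ra \cH_m^{\otimes n} \ra \cH_m$ induces an
isomorphism of the space of cells of the source onto $C_i(n)$. For $n \geq p$
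the module $C_i(n)$ is free on $\gamma_{pn}(\mu_{i-1})$, because $\partial^eN^a$
sends this element to a unit times
$\lambda_i^e\mu_i^a\gamma_{p(n-e-a)}(\mu_{i-1})$. So Proposition \ref{prop:lift}
realizes $C_i(n)$ by a map $\Sigma^{2np^i,n(p^i-p)}Q \ra \cH_m$. The monomials
in $B_m$ lift to homotopy and define a map $B_m \otimes H \ra \cH_m$.

We multiply all these maps in $\cH_m$. The result is a map from the right-hand
side of \eqref{eq:main} that induces an isomorphism on $\omega$. Its source is a
sum of compact objects with cells in non-negative Chow degrees, so it is bounded
below. The claim follows from Lemma \ref{lem:ss}.
\end{proof}

\begin{rem} \label{rem:units}
Rescaling the basis of $C_i(n)$ shows that the isomorphism class of the
$U$-module $\Omega_m$ does not depend on the units $a_i$ and $b_i$.
\end{rem}

The mod-$p$ motivic cohomology of $\F_p$ is concentrated in bidegree $(0,0)$
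\cite{GL}. By the localization sequence, $\Z$ and $\Z[1/p]$ have the same groups
$H^{a,b}$ for $b \neq 1$. So over $\Z$ the ring $\pi_\star H$ is $\M$ for odd
$p$, and it is the subring
$\F_2[v,\alpha] \oplus \F_2[v] \cdot v\varepsilon$ of $\M$ for $p=2$. In
particular $L$ and $Q$ are defined over $\Z$. Bachmann and Hopkins \cite{BH}
prove that over every scheme $H \wedge H$ is a sum of suspensions of $H$ indexed
by the Milnor basis.

\begin{thm} \label{thm:overZ}
There is an equivalence \eqref{eq:main} over every scheme.
\end{thm}
\begin{proof}
We work over $\Z$. By \cite{BH} the $A_m$ and $\cH_m$ are bounded below objects
of $\cT$. For odd $p$, restriction to $\Z[1/p]$ is fully faithful on $\cT$ and
there is nothing more to show. Let $p=2$. The Hopf algebra $\Omega_m$ and the
operators $\partial$ and $N$ are the same as before, so we only have to
construct the maps used in the proof of Theorem \ref{thm:main}.

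The map $\pi_\star A_m \ra \omega A_m$ is onto, so $\mu_i$ and $\lambda_i$ lift
to $\pi_\star\cH_m$. The class $v\lambda_i + \alpha\mu_i$ has filtration at
least $2$, since it is $d_1\gamma_2(\mu_{i-1})$ in $E_1^1$. A nonzero element of
$E_1^s$ with $s \geq 2$ in its bidegree would be $\alpha^2\lambda_a$ with
$2^a-1=2^i$, which is impossible. So the class is zero and we get
$L_i \ra \cH_m$ as before.

Call $x \in \omega X$ \emph{good} if it is the image of $q$ under a map from a
suspension of $Q$. It remains to show that all elements of $\Omega_m$ are good.
The unit is good. We claim that $x \otimes x'$ is good if $x$ and $x'$ are. It
suffices to show that $u$ acts as zero on $J_u$ for $u = v, \alpha$. Then
$J_u \otimes J_u \ra J_u$ has a section, and we obtain a map $Q \ra Q \otimes Q$
with $q \mapsto q \otimes q$.

Multiplication by $u$ vanishes on the bottom cell of $J_u$. As $u$ spans its
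bidegree and $u^2 \neq 0$, the multiplication factors through a map $c$ from the
top cell to the bottom cell. For $u=v$ we have $c \in H^{-1,2}=0$. For
$u=\alpha$ the class $c \in H^{1,2}$ matters only modulo $v\alpha$, so we may
assume that it is $0$ or $v\varepsilon$. Over $\F_5$ we have $\alpha=0$, so
$J_\alpha$ splits and $c$ restricts to zero. As $v\varepsilon \neq 0$ over
$\F_5$, we get $c=0$. This proves the claim.

For admissible $X$, the calculation in the proof of Proposition \ref{prop:lift}
now shows that $E_2(Q^\vee \otimes X)$ consists of
$$ E_2^0 = \Hom_U(\omega Q, \omega X) \cong \omega X \quad \text{and} \quad
E_2^2 = v\varepsilon \cdot \Hom_{\Lambda(\partial)}(\omega Q, \omega X). $$
Write $d_2(x) = v\varepsilon \cdot o(x)$. Then $o$ is additive and natural in
$X$, and $x$ is good if and only if $o(x)=0$. Projection to the top cell of
$J_\alpha$ followed by inclusion of the bottom cell gives a self-map of $Q$ that
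induces $N$. Hence $o(Nx) = o(x) \circ N$.

Suppose that $x \in \Omega_m$ has $o(x) \neq 0$ and minimal Chow degree.
Products of good elements are good, so we may assume that $x$ is $\lambda_i$ or
$\gamma_{2^k}(\mu_i)$. Then its Chow degree is a power of $2$. By minimality
$o(x) \circ N=0$, so $y = o(x)(q)$ is nonzero. By minimality and the claim, $o$
vanishes on $\psi(x) - x \otimes 1 - 1 \otimes x$. Hence $y$ is primitive, and
its Chow degree is $1$ or $2$. But the Chow degree of $x$ exceeds that of $y$ by
$4$, so it is $5$ or $6$. This is a contradiction.
\end{proof}

\section{Applications} \label{sec:appl}
\subsection{The prime $2$}
For $p=2$ the tensor products in \eqref{eq:main} can be decomposed. For
$j \geq 0$ let $I_j$ be the cofibre of the map
$$ \bigoplus_{a=1}^j \Sigma^{-a,-j-1}H \longrightarrow
\bigoplus_{a=0}^j \Sigma^{-a,-j}H $$
that sends the $a$th generator to $\tau x_a + \rho x_{a-1}$, where
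$x_0, \ldots, x_j$ are the generators of the target. Over $\R$ the homotopy of
$I_j$ is the ideal $(\tau,\rho)^j$ of $\pi_{*,*}H = \F_2[\tau,\rho]$. We have
$L = \Sigma^{0,2}I_1$, and $Q$ is a suspension of
$H/(\tau,\rho) = H/\tau \otimes H/\rho$.

\begin{thm} \label{thm:two}
Over every $\Z[1/2]$-scheme, a finite tensor product of objects $L^{(n)}$ is a
sum of suspensions of $Q$ and of at most one suspension of some $I_j$. Moreover
$$ \MHH(\F_2) \simeq \bigoplus_{k \geq 0} \bigl(\Sigma^{4k,2k}I_{\ds(k)} \oplus
\Sigma^{4k+2,2k}I_{\ds(k)}\bigr) \; \oplus \; V \otimes H/(\tau,\rho), $$
where $V \subset \Omega_0$ is the image of $\partial N$.
\end{thm}
\begin{proof}
We work over $\Z[1/2]$. If one of the factors is $Q$, then the cells of the
tensor product form a free $U$-module. By Proposition \ref{prop:lift} and Lemma
\ref{lem:ss} the tensor product is then a sum of suspensions of $Q$. Otherwise
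it is a suspension of some $I_1^{\otimes j}$.

The classes $x_1^{\otimes a} \otimes x_0^{\otimes (j-a)}$ satisfy the defining
relations of $I_j$, so they give a map $I_j \ra I_1^{\otimes j}$. On cells it is
injective on the socle, and hence injective. It induces isomorphisms on the
homology with respect to $\partial$ and with respect to $N$, which are spanned
by $x_0$ and $x_j$ respectively. A finite graded module over an exterior algebra
on generators of distinct degrees is free if its homology with respect to each
generator vanishes \cite{AM}. So the cokernel is free, and $\omega I_j$ has a
free complement. We realize the complement by Proposition \ref{prop:lift}.

In \eqref{eq:main} the summands without a factor $Q$ are indexed by the
sequences $(n_i)$ with $n_i \leq 1$. For $k = \sum n_i2^{i-1}$ the corresponding
summand is $B_0 \otimes \Sigma^{4k,2k}I_1^{\otimes \ds(k)}$. Finally,
$\partial N$ is zero on $\omega I_j$, and its image on the cells of
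$H/(\tau,\rho)$ is spanned by the cell of bidegree $(0,0)$.
\end{proof}

\subsection{Homotopy groups over fields}
For a field $F$ let $\M_F$ be the ring $\pi_{*,*}H$ over $F$, in all weights.

\begin{thm} \label{thm:fields}
Over every field $F$ and for $m=0,1$ there is an additive isomorphism
$$ \pi_{*,*}\cH_m \cong H_*\Bigl(\M_F \otimes \Gamma(\mu_i \mid i \geq m) \otimes
\Lambda(\lambda_i \mid i \geq 1), \
\sum_{i>m}(v\lambda_i + \alpha\mu_i)D_i\Bigr). $$
\end{thm}
\begin{proof}
In characteristic $p$ we have $v=\alpha=0$. Then $L$ and $Q$ are sums of
suspensions of $H$ and the claim follows from Theorem \ref{thm:overZ}. So let
$p$ be invertible in $F$. Then
$\M_F = \bigoplus_{a \leq b}H^a(F,\mu_p^{\otimes b})$ by \cite{V2}. In
particular $v$ is not a zero divisor, and every class in $H^{a,b}$ with
$b-a \geq p-1$ is divisible by $v$.

For a compact admissible object $X$ over $\Z[1/p]$ let $E(X)$ be
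$\M_F \otimes \omega X$ with differential $v\partial + \alpha N$. This is the
$E_1$-term of the finite tower $((f_jX)_F)_j$. By Theorem \ref{thm:main} and
Remark \ref{rem:units} it suffices to show that
$\pi_{*,*}X_F \cong H_*(E(X))$ when $X$ is a finite tensor product of objects
$L^{(n)}$.

For $p=2$ we may take $X = I_j$ or $X=Q$ by Theorem \ref{thm:two}. For $I_j$
both sides are the cokernel of the defining matrix, which is injective. For $Q$
both sides are the sum of the kernel and the cokernel of $\rho$ on $\M_F/\tau$.

Now let $p$ be odd. The $\partial$-homology of $\omega L^{(n)}$ is spanned by
$(N\phi)^n$ for $n<p$ and is zero for $n \geq p$. So either $\omega X$ is
$\partial$-acyclic, or there is a map from a suspension of $H$ to $X$ whose
cofibre is admissible and has $\partial$-acyclic cells. We will show that if
$\omega X$ is $\partial$-acyclic, then $H_*(E(X))$ is $v$-power torsion and all
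$d_1$-cycles are permanent cycles. This also settles the second case: since
$\M_F$ has no $v$-torsion, both long exact sequences of the cofibre sequence
break up into short exact sequences.

\emph{Step 1.} We first work over $\Z[1/p]$. The complex $E_1(X)$ is an
extension of $\F_p[v] \otimes \omega X$ by $\alpha\F_p[v] \otimes \omega X$,
each with differential $\pm v\partial$. Hence $E_2(X)$ is concentrated in
filtrations $0$ and $1$. So it is $v$-power torsion and all $d_1$-cycles are
permanent.

We also note that for every $t$ there is a map $X^{\leq t} \ra X$ that induces
an isomorphism onto the cells of degree at most $t$. We construct it for $f_jX$
by descending induction on $j$. The cofibre of
$(f_{j+1}X)^{\leq t} \ra f_{j+1}X$ has cells in degrees greater than $t$. As
$\M$ lies in degrees $0$ and $-1$, this cofibre has $\pi_\star=0$ in degrees
less than $t$. So the attaching maps of the cells of $s_jX$ of degree at most
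$t$ lift to $(f_{j+1}X)^{\leq t}$.

\emph{Step 2.} Let $\bar\alpha = \alpha/v \in H^1(F,\F_p)$. For each residue
class of $b$ modulo $p-1$, decompose $H^*(F,\mu_p^{\otimes b})$ into cyclic
graded $\Lambda(\bar\alpha)$-modules. Regard the generator $x$ of a summand, of
degree $a$, as an element of $H^{a,b}$ with $b \geq a$ minimal. If $b=a$ and
$\bar\alpha x \neq 0$, then the summand contributes the free module $\M x$ to
$\M_F$. Otherwise it contributes $\F_p[v]x + \F_p[v]\bar\alpha x$. Thus
$\M_F = M' \oplus M''$ as an $\M$-module, where $M'$ is free and $M''$ is stable
under $\bar\alpha$.

By Step 1 the cycles in $M' \otimes \omega X$ are permanent and its homology is
$v$-power torsion. On $M'' \otimes \omega X$ we have
$d_1 = v(\partial + \bar\alpha N)$. The differential $\partial + \bar\alpha N$
is acyclic, as one sees from the filtration $\bar\alpha M'' \subset M''$. So for
every cycle $z \in M'' \otimes \omega(s_{j+1}X)$ there is a
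$y \in M'' \otimes \omega(s_jX)$ with $d_1y = vz$. In particular the homology of
$M'' \otimes \omega X$ is killed by $v$.

\emph{Step 3.} Let
$\kappa \colon \pi_{*,*}(s_jX)_F \ra \pi_{*-1,*}(f_{j+1}X)_F$ be the boundary
map. We claim that $\kappa(y)$ is divisible by $v$ for every
$y \in M'' \otimes \omega(s_jX)$. We may assume that $y = x \otimes y_0$ with
$x \in H^{a,b}$ and $y_0$ of degree $t$, and we may replace $X$ by $X^{\leq t}$.
We show that $\kappa(y)$ maps to zero in the homotopy of $(f_{j+1}X)_F/v$. Its
image in $(s_{j+1}X)_F/v$ is zero, because $d_1y$ is divisible by $v$. For
$r \geq 2$, the coefficients that occur in $s_{j+r}X$ in the bidegree of
$\kappa(y)$ lie in groups $H^{a',b'}$ with $a' \leq a+1$ and $b' = b+r(p-1)$.
Here $b'-a' \geq 2p-3 \geq p-1$, so these groups vanish modulo $v$. This proves
the claim.

For $y$ and $z$ as in Step 2 write $\kappa(y) = v\tilde z$. As $v$ is not a zero
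divisor on $E(X)$, the class $\tilde z \in \pi_{*,*}(f_{j+1}X)_F$ maps to $z$.
Hence $z$ is a permanent cycle.
\end{proof}

\begin{rem}
Over an algebraically closed field the classes $\lambda_i$ are killed by $v$
\cite{DHOO}. This fails whenever $\alpha \neq 0$ in $F$, for instance over $\Q$
at every prime. Indeed $\mu_i$ generates a free $\M_F$-submodule of
$\pi_{*,*}\MHH(\F_p)$, so $v\lambda_i = -\alpha\mu_i$ is not killed by any power
of $v$.
\end{rem}

\subsection{The ring structure over the real numbers}
Let $p=2$ and let the base be $\R$. The edge homomorphism
$\pi_{*,*}\cH_0 \ra \Omega_0$ of Lemma \ref{lem:ss} is a map of rings. Together
with the inversion of $\tau$ it detects all products.

\begin{thm} \label{thm:real}
Over $\R$ we have
$\pi_{*,*}\MHH(\F_2)[\tau^{-1}] = \F_2[\tau^{\pm 1},\rho,\mu]$ with
$|\mu|=(2,0)$. The ring $\pi_{*,*}\MHH(\F_2)$ is isomorphic to the subring of
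$\F_2[\tau^{\pm 1},\rho,\mu] \times \Omega_0$ generated by $0 \times V$ and the
elements
$$ (\tau,0), \quad (\rho,0), \quad (\tau^{1-2^i}\mu^{2^i}, \mu_i) \
\text{ for } i \geq 0, \quad (\rho\tau^{-2^i}\mu^{2^i}, \lambda_i) \
\text{ for } i \geq 1. $$
\end{thm}
\begin{proof}
We use Theorem \ref{thm:two} and the maps from its proof. The homotopy of
$H/(\tau,\rho)$ is $\F_2$, and that of $I_j$ is torsion-free. So the
$\tau$-power torsion of $\pi_{*,*}\cH_0$ maps isomorphically onto
$V \subset \Omega_0$, and
$$ \pi_{*,*}\cH_0 \ra \pi_{*,*}\cH_0[\tau^{-1}] \times \Omega_0 $$
is injective. The generators $x_a$ of the summands $I_j$ are monomials in the
$\mu_i$ and $\lambda_i$. Hence $\pi_{*,*}\cH_0$ is generated by $\tau$, $\rho$,
the $\mu_i$, the $\lambda_i$ and $V$. The generators $x_0$ are the square-free
monomials in the $\mu_i$, so these form a basis of $\pi_{*,*}\cH_0[\tau^{-1}]$
over $\F_2[\tau^{\pm 1},\rho]$.

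Let $i \geq 1$. The class $\lambda_i^2$ maps to zero in $\Omega_0$, so for
degree reasons $\lambda_i^2 = c\rho\lambda_{i+1}$ with $c \in \F_2$. After
inverting $\tau$ we have $\lambda_i = \rho\mu_i/\tau$, and so
$\mu_i^2 = c\tau\mu_{i+1}$. Complex Betti realization shows that $c=1$.

For $i=1$ the terms that can occur in \eqref{eq:power} give
$$ \mu_0^2 = \tau\mu_1 + a\rho\mu_0\lambda_1 + b\rho^3\lambda_2, \qquad
a,b \in \F_2. $$
In the Hopf algebra $\pi_{*,*}\cH_0[\tau^{-1}]$ the classes $\mu_0^2$, $\mu_1$
and $\lambda_2$ are primitive and $\rho\mu_0\lambda_1$ is not. Hence $a=0$. The
class $\mu = \mu_0 + b\rho\lambda_1$ maps to $\mu_0$ in $\Omega_0$ and satisfies
$\mu^2 = \tau\mu_1$. Therefore $\mu_i = \tau^{1-2^i}\mu^{2^i}$ for $i \geq 1$
after inverting $\tau$, and the powers of $\mu$ form a basis.
\end{proof}

\subsection{Integral motivic cohomology}
Let $F$ be an algebraically closed field. As $M\Q \wedge M\Q \simeq M\Q$
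\cite[\S\S 14, 16]{CD}, the cofibre of the unit of $\MHH(\Z)$ is torsion. So
$$ \MHH(\Z) \simeq M\Z \oplus \bigoplus_p \overline{\MHH}(\Z)_{(p)} $$
with $p$-primary torsion summands. Fix a prime $p$ that is invertible in $F$.
The corresponding summand is a module over the $p$-completion $\hat M$ of $M\Z$.
We have $\pi_{*,*}\hat M = \Z_p[\tau]$ and $R := \pi_\star\hat M = \Z_p[v]$ with
$v = \tau^{p-1}$. For $k \geq 0$ consider the $R$-module
$$ R\{x_0, \ldots, x_k\}/(px_0 - vx_1, \ldots, px_{k-1} - vx_k, \, px_k),
\qquad |x_a| = (0,a(p-1)). $$
Let $T_k$ be the cofibre of the map of free $\hat M$-modules given by this
presentation. Then $T_0 = H$, and the homotopy of $T_k[\tau^{-1}]$ is
$\Z/p^{k+1}[\tau^{\pm 1}]$. We write $\nu(n)$ for the $p$-adic valuation of $n$,
and we let $\beta$ act on $\Omega_1$ as the derivation with $\beta\lambda_i=0$
and $\beta\gamma_n(\mu_i) = \lambda_i\gamma_{n-1}(\mu_i)$.

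\begin{thm} \label{thm:integral}
Over an algebraically closed field of characteristic different from $p$ there
is an equivalence of $M\Z$-modules
$$ \overline{\MHH}(\Z)_{(p)} \simeq \bigoplus_{n \geq 1}
\Sigma^{2pn-1,\;pn-1-\ds(n-1)}T_{\nu(n)} \; \oplus \; V' \otimes H/\tau^{p-1}, $$
where $V' \subset \Omega_1$ is the image of $\beta\partial$.
\end{thm}
\begin{proof}
Write $X = \overline{\MHH}(\Z)_{(p)}$. It is the colimit of the
$\Sigma^{-1}X/p^r$, and $H \oplus X/p \simeq \cH_1$. So $X$ is a bounded below
object of the localizing subcategory generated by the
$\Sigma^{0,j(p-1)}\hat M$. The mapping spectra between these generators are
discrete. By Morita theory \cite{SS} this subcategory is the derived category of
graded $R$-modules, and $\pi_\star$ corresponds to homology.

The functors $f_j$ and $s_j$ are defined here as in Section \ref{sec:cells},
with the same multiplicativity and convergence. For an object $Y$, the slice
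$s_jY$ is the tensor product of $\Sigma^{0,j(p-1)}\hat M$ with a complex of
$\Z_p$-modules. Put $K = R/(p,v)$, which corresponds to $H/v$, and
$$ \omega Y := \omega(Y/p) = H_*(Y \otimes^L_R K). $$
The Bocksteins $\beta$ and $\partial$ of $p$ and $v$ make $\omega Y$ a module
over $E = \Lambda(\beta,\partial)$.

By multiplicativity of the slices, $\beta$ is a derivation and a coderivation of
$\Omega_1$. Its transpose sends $l_i$ to $\pm e_i$, and it kills $e_i$ because
$W$ has no primitives of Chow degree $3$. So $\beta$ is the derivation described
above. In particular the augmentation ideal $\omega X$ of $\Omega_1$ is
$\beta$-acyclic.

Give $\lambda_i$ the auxiliary degree $p^{i-1}$ and $\gamma_a(\mu_i)$ the
auxiliary degree $ap^{i-1}$. Both operators preserve this grading, so $\omega X$
is a sum of finite $E$-modules $\Omega_1(n)$ with $n \geq 1$. By Proposition
\ref{prop:operators} the $\partial$-homology of $\Omega_1$ is
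$\Lambda(\lambda_1) \otimes \bigotimes_{i \geq 1}\F_p[\mu_i]/\mu_i^p$. Its part
of auxiliary degree $n$ has dimension two, with generators in bidegrees
\begin{equation} \label{eq:bidegrees}
(2pn-1, \; pn-1-\ds(n-1)) \quad \text{and} \quad (2pn, \; pn-\ds(n)).
\end{equation}

Every finite graded $E$-module is a sum of free modules and lightning flash
modules \cite[Part III, \S 16]{A}. A $\beta$-acyclic lightning flash has a basis
$x_0,y_0, \ldots, x_k,y_k$ with
$$ \beta y_a = x_a, \qquad \partial y_a = x_{a+1} \ \text{ for } a<k, \qquad
\partial y_k=0. $$
Its $\partial$-homology is spanned by $x_0$ and $y_k$. Hence $\Omega_1(n)$ is
the sum of a free module and exactly one such flash, whose classes $x_0$ and
$y_k$ have the bidegrees \eqref{eq:bidegrees}. Comparing weights gives
$k(p-1) = 1 + \ds(n-1) - \ds(n)$, that is, $k = \nu(n)$.

The Koszul resolution of $K$ is self-dual. So $\omega K$ is free of rank one
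over $E$, and every element of $\omega X$ is the image of its generator under a
map from a suspension of $K$. We obtain a map $V' \otimes K \ra X$ that realizes
the free summands. Let $Y$ be its cofibre. By adjunction, maps from $Y$ to a sum
of suspensions of $K$ are detected by $\omega$. Hence the boundary map vanishes
and $X \simeq Y \oplus V' \otimes K$.

The cells of $Y$ form the sum of the flashes. As $Y$ is torsion and $\omega Y$
is $\beta$-acyclic, the slices of $Y$ are sums of copies of $R/p = \F_p[v]$, one
for each class $x_a$. They lie in odd degrees, so the spectral sequence of the
tower collapses. Thus $\pi_\star Y$ is concentrated in the degrees $2pn-1$. As
$R$ has global dimension two, $Y$ is the sum of its homology modules.

The module in degree $2pn-1$ has a descending filtration with quotients
$\F_p[v]x_0, \ldots, \F_p[v]x_k$. Choose lifts of the $x_a$. Then $px_k=0$, and
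for $a<k$ we have
$$ px_a = v(u_1x_{a+1} + u_2vx_{a+2} + \cdots) \quad \text{with }
u_1, u_2, \ldots \in \Z_p. $$
If $u_1$ were divisible by $p$, then the extension of $\F_p[v]x_a$ by
$\F_p[v]x_{a+1}$ would split, and $\partial y_a$ would be zero. So $u_1$ is a
unit. For $a = 0, 1, \ldots$ in turn we replace $x_{a+1}$ by the expression in
brackets. This gives a map from $\pi_\star T_k$ that is an isomorphism on
filtration quotients.
\end{proof}

\begin{rem}
Inverting $\tau$ kills the second summand and leaves the $p$-primary part of
$\Z/pn$ in degree $2pn-1$. This agrees with B\"okstedt's formula
$\THH_{2a-1}(\Z) \cong \Z/a$.
\end{rem}

\end{document}
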